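\documentclass[11pt]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\HF}{\mathrm{HF}}
\newcommand{\one}{\mathbf 1}
\newcommand{\Sg}{\boldsymbol\Sigma^0_3}
\newcommand{\Pg}{\boldsymbol\Pi^0_3}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tw}{tw}

\title[Generically ergodic $F_\sigma$ subgroups]
{Generically ergodic $F_\sigma$ subgroups, and the nonexistence of a universal $F_\sigma$ orbit equivalence relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

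\begin{document}

\begin{abstract}
Wang proved that there is no universal $F_\sigma$ equivalence relation, and then that the $F_\sigma$ equivalence relations have no Borel upper bound. We strengthen both theorems. Let $G$ be any abelian Polish group that is not locally compact, and let $F$ be a Borel equivalence relation. We construct a dense meager $F_\sigma$ subgroup $H$ such that every Baire measurable homomorphism from the coset relation of $H$ to $F$ sends a comeager set into one class. If $F$ is $\Sg$, then $H$ can be taken Polishable. If $G$ is a Banach space, then $H$ can be taken linear. It follows that the $F_\sigma$ orbit equivalence relations have no $\Sg$ upper bound. This is optimal, since they have a $\Pg$ upper bound. We also show that the treeable $F_\sigma$ equivalence relations have no Borel upper bound.
\end{abstract}

\maketitle

\section{Introduction}

All equivalence relations are on Polish spaces. An \emph{upper bound} for a family of equivalence relations is an equivalence relation to which each member is Borel reducible. An \emph{orbit equivalence relation} is one induced by a continuous action of a Polish group. For a subgroup $H$ of a Polish group $G$, the coset relation is defined by $x\mathrel{E_H}y\iff x^{-1}y\in H$. It is $F_\sigma$ when $H$ is.

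\subsection*{Previous results}
Rosendal \cite[Proposition 19]{Ros} proved that every $K_\sigma$ equivalence relation is Borel reducible to the relation $\ell_\infty$ of bounded difference on $\R^\N$. He asked whether the same holds for every $F_\sigma$ equivalence relation \cite[Problem 28]{Ros}. Wang answered this negatively, with the following two theorems.
\begin{itemize}
\item For every $F_\sigma$ equivalence relation $F$ there is an $F_\sigma$ linear subspace $H\subseteq\ell_2$ such that $E_H$ has no Baire measurable reduction to $F$ \cite[Theorem 1.1]{W1}.
\item For every Borel equivalence relation $F$ there is an $F_\sigma$ linear subspace $H\subseteq\ell_1$ such that $E_H$ is not Borel reducible to $F$ \cite{W2}.
\end{itemize}
To our knowledge these are the strongest known results. Neither settles Rosendal's question for orbit equivalence relations.

\subsection*{New results}
A \emph{homomorphism} from $E$ to $F$ is a map $f$ such that $x\mathrel Ey$ implies $f(x)\mathrel Ff(y)$. The relation $E$ is \emph{generically $F$-ergodic} if every Baire measurable homomorphism from $E$ to $F$ maps a comeager set into a single $F$-class. If the $E$-classes are meager, this rules out Baire measurable reductions. It says more: even incomplete invariants with values in the $F$-classes are generically constant.

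A subgroup $H$ of a Polish group is \emph{Polishable} if it is the image of a Polish group under a continuous homomorphism. Dividing by the kernel shows that $E_H$ is then induced by a free continuous action of a Polish group.

\begin{theorem}\label{thm:main}
Let $G$ be an abelian Polish group that is not locally compact, and let $F$ be a Borel equivalence relation.
\begin{enumerate}
\item[(a)] There is a dense meager $F_\sigma$ subgroup $H\le G$ such that $E_H$ is generically $F$-ergodic.
\item[(b)] If $F$ is $\Sg$, then $H$ can in addition be chosen Polishable.
\end{enumerate}
If $G$ is an infinite-dimensional separable real Banach space, then in both parts $H$ can be chosen to be a linear subspace.
\end{theorem}

Part (a), with $G=\ell_2$ and $G=\ell_1$, implies both of Wang's theorems. It replaces nonreducibility by generic ergodicity, and it replaces these two spaces by the largest possible class of abelian Polish groups. Part (b) strengthens the theorem of \cite{W1} in another direction: the counterexamples become orbit equivalence relations. The next two corollaries show that the hypotheses on $F$ and on $G$ are sharp.

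\begin{corollary}\label{cor:orbit}
The $F_\sigma$ orbit equivalence relations have a $\Pg$ upper bound but no $\Sg$ upper bound. In particular, there is no universal $F_\sigma$ orbit equivalence relation. Rosendal's question has a negative answer already for free continuous actions of abelian Polish groups.
\end{corollary}

\begin{corollary}\label{cor:lc}
For an abelian Polish group $G$, the following are equivalent.
\begin{enumerate}
\item $G$ is locally compact.
\item The coset relations of the $F_\sigma$ subgroups of $G$ have a Borel upper bound.
\item The coset relations of the $F_\sigma$ Polishable subgroups of $G$ have a $\Sg$ upper bound.
\item The coset relation of every $F_\sigma$ subgroup of $G$ is Borel reducible to $\ell_\infty$.
\end{enumerate}
\end{corollary}

The method also gives treeable examples.

\begin{theorem}\label{thm:tree}
For every Borel equivalence relation $F$ there is a generically $F$-ergodic $F_\sigma$ equivalence relation with meager classes which is treeable. More precisely, its classes are the connected components of an acyclic graph whose union with the diagonal is closed.
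\end{theorem}

\subsection*{Method and credit}
We split each element of a somewhere dense set into a finite \emph{block} of small pieces. The pieces are so far from being precompact that sums which never use a whole block behave as if the pieces were independent (Section~\ref{sec:split}). A tree $T$ controls how often the generators of a subgroup can together use a whole block. If $T$ is well-founded, the subgroup is meager and $F_\sigma$. If $T$ is ill-founded, no meager subgroup of the relevant complexity contains the generic generator. A definability argument (Section~\ref{sec:bound}) then produces a well-founded $T$ that works for a given $F$.

Two ideas come from Wang's papers. Pairs of branches whose escaping coordinates cancel appear in \cite[Section 5]{W1}. Coding maps modulo meager sets, so as to use the non-analyticity of well-foundedness, appears in \cite[Section 3]{W2}. We use no result from either paper. The $\Pg$ upper bound in Corollary~\ref{cor:orbit} is an elementary observation in the spirit of Hjorth's analysis of orbits \cite{Hj} and of the jump of quasi-orders in \cite{Ros}.

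\section{A criterion for generic ergodicity}\label{sec:bound}

We write $\forall^*$ for ``for comeager many''. Let $\Tr$ be the compact space of nonempty trees on $\N$. Besides the Baire category and Kuratowski--Ulam theorems, we use the following facts from \cite{Kec}.
\begin{itemize}
\item A Baire measurable map between Polish spaces has a continuous restriction to a dense $G_\delta$ set (8.38).
\item A nonmeager subgroup of a Polish group with the Baire property is open (Pettis, 9.9). Hence a proper dense Borel subgroup is meager.
\item If $X,Y$ are Polish and $A\subseteq X\times Y$ is Borel, then $\{x:A_x\text{ is nonmeager}\}$ is Borel. If $A$ is $\Sg$, this set is $\Sg$ (Montgomery and Novikov, 16.1 and 22.22).
\item The set of well-founded trees is not analytic (27.1).
\end{itemize}

\begin{proposition}\label{prop:bound}
Let $G$ be a Polish group. Let $\Gamma$ be the class of Borel sets or, if $G$ is abelian, either that class or $\Sg$. Let $P$ be a Polish space and let $(T,p)\mapsto a_T(p)$ be a Borel map $\Tr\times P\to G$. Assume:
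\begin{enumerate}
\item[$(\ast)$] if $T$ is ill-founded and $K\in\Gamma$ is a meager subgroup of $G$, then $a_T^{-1}(K)$ is not comeager in $P$.
\end{enumerate}
Then for every equivalence relation $F\in\Gamma$ there is a well-founded $T\in\Tr$ such that $E_H$ is generically $F$-ergodic for every dense subgroup $H$ containing $a_T(P)$.
\end{proposition}

\begin{proof}
Let $Y$ be the space of $F$; we may assume $Y\neq\emptyset$. For a Baire measurable $f\colon G\to Y$ put
\[
K_f=\{g\in G:\forall^*x\ \ f(x)\mathrel Ff(xg)\}.
\]
Translations preserve category and $F$ is an equivalence relation, so $K_f$ is a subgroup. It does not change when $f$ is modified on a meager set. If $f$ is a homomorphism from $E_H$ to $F$, then $H\subseteq K_f$.

Fix a countable base $(U_i)$ of $G$ and a Borel injection $\iota\colon Y\to2^\N$ with a Borel left inverse $\pi\colon2^\N\to Y$. Identify $2^\N$ with the power set of $\N$. For $z\in2^{\N\times\N}$ define
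\[
f_z(x)=\pi\bigl(\{n:\exists i\ (z(n,i)=1\text{ and }x\in U_i)\}\bigr).
\]
The map $(z,x)\mapsto f_z(x)$ is Borel. Every Baire measurable $f$ agrees with some $f_z$ on a comeager set, because each set $\{x:n\in\iota(f(x))\}$ differs from an open set by a meager set. The set $\{(z,g):g\in K_{f_z}\}$ is Borel. In particular, every $K_f$ is Borel.

Next, every dense $K_f$ belongs to $\Gamma$. This needs proof only when $\Gamma=\Sg$ and $G$ is abelian. Let $X_0$ be a dense $G_\delta$ set on which $f$ is continuous. Then
\[
A=\{(g,x):x\in X_0,\ xg\in X_0,\ f(x)\mathrel Ff(xg)\}
\]
is $\Sg$. By commutativity, each section $A_g$ is invariant modulo meager sets under translation by the elements of $K_f$. Since $K_f$ is dense, $A_g$ is meager or comeager. Thus $K_f=\{g:A_g\text{ is nonmeager}\}$ is $\Sg$.

Let $\mathcal T$ be the set of $T\in\Tr$ for which there is $z$ such that
\[
K_{f_z}\text{ is dense},\qquad K_{f_z}\ne G,\qquad \forall^*p\ \ a_T(p)\in K_{f_z}.
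\]
The first two conditions are analytic and the third is Borel, so $\mathcal T$ is analytic. A group $K_{f_z}$ as above is meager and belongs to $\Gamma$. By $(\ast)$, every member of $\mathcal T$ is well-founded. Hence there is a well-founded $T\notin\mathcal T$.

Let $H\supseteq a_T(P)$ be a dense subgroup, and let $f$ be a Baire measurable homomorphism from $E_H$ to $F$. Choose $z$ with $f_z=f$ on a comeager set. Then $H\subseteq K_{f_z}$, so $T\notin\mathcal T$ gives $K_{f_z}=G$. By Kuratowski--Ulam there is $x$ with $f_z(x)\mathrel Ff_z(xg)$ for comeager many $g$. Thus $f$ maps a comeager set into one $F$-class.
\end{proof}

\section{Splitting dense sets into blocks}\label{sec:split}

We treat the two settings of Theorem~\ref{thm:main} together.
\begin{itemize}
\item In the \emph{linear case}, $R=\R$ and $G$ is an infinite-dimensional separable Banach space with norm $|\cdot|$.
\item In the \emph{group case}, $R=\Z$ and $G$ is an abelian Polish group that is not locally compact. Here $|g|$ is the distance from $g$ to $0$ in a compatible invariant metric. Such a metric is automatically complete.
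\end{itemize}
In both cases $|rg|\le|r||g|$ for $r\in R$. A \emph{submodule} is an $R$-submodule, that is, a linear subspace or a subgroup respectively. Put $B(\varepsilon)=\{g:|g|<\varepsilon\}$.

\subsection*{Levels, blocks and letters}
The \emph{levels} are the integers $m\ge2$. Partition them into infinite sets $M_k$, $k\ge2$, with $\min M_k\ge k$. Then $2\in M_2$. Write $k(m)=k$ for $m\in M_k$, so that $2\le k(m)\le m$.

Fix a map $m\mapsto t_m$ that sends each $M_k$ bijectively onto $\N^{<\N}$, with $t_2=\emptyset$. For $T\in\Tr$, a set $M\subseteq M_k$ is a \emph{$T$-chain} if the nodes $t_m$, $m\in M$, lie in $T$ and are pairwise comparable. A set is a $T$-chain if and only if all its finite subsets are. For each $k$, the tree $T$ is ill-founded if and only if $M_k$ contains an infinite $T$-chain.

Let $\HF$ be the countable set of hereditarily finite sets. A \emph{block} of level $m$ is a triple $\beta=(m,h,l)$ with $h\in\HF$ and $l\in\N$. Its \emph{letters} are the pairs $(\beta,i)$ with $0\le i<k(m)$. The purpose of the tag $h$ is that it can record finite sequences of other letters. We say that a set of letters \emph{contains} a block if it contains all letters of that block. Let $I$ be the set of all letters and $I_m$ the set of letters of level $m$. The sets $I_{\le m}$ and $I_{\ge m}$ are defined similarly.

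An \emph{array} is an element of $R^I$, which carries the product topology. An array $c$ is \emph{sparse} if
\begin{itemize}
\item its support contains no block, and
\item for each $m$ it has at most $m$ nonzero entries on $I_m$, each of absolute value at most $m$.
\end{itemize}
These conditions are closed, so the sparse arrays form a compact metrizable space $\mathcal S$. We write $\one_A$ for the indicator array of $A\subseteq I$.

\begin{lemma}\label{lem:split}
There are a map $\eta\colon I\to G$, elements $q_{m,l}\in G$, and a compact set $C\subseteq G$ with the following properties.
\begin{enumerate}
\item[(S1)] $|\eta(e)|\le2^{-m}$ for $e\in I_m$.
\item[(S2)] For each $m$, the set $\{q_{m,l}:l\in\N\}$ is dense in a neighborhood of $0$. For each block $\beta=(m,h,l)$,
\[
\eta(\beta,0)-\sum_{0<i<k(m)}\eta(\beta,i)=q_{m,l}.
\]
\item[(S3)] Put $S(c)=\sum_e c(e)\eta(e)$ whenever $\sum_e|c(e)||\eta(e)|<\infty$; by \textup{(S1)} this includes all $c\in\mathcal S$. If $c^n\to c$ in $\mathcal S$ and $S(c^n)\to g$ in $G$, then $g-S(c)\in C$.
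\end{enumerate}
\end{lemma}

\begin{proof}
In both cases we choose numbers $0<\varepsilon_m\le2^{-m}/m$, and elements $q_{m,l}$ and $\xi_{\beta,i}$ of norm at most $\varepsilon_m$, where $\beta$ has level $m$ and $0<i<k(m)$. Writing $q_\beta=q_{m,l}$ for $\beta=(m,h,l)$, we then define
\[
\eta(\beta,i)=\xi_{\beta,i}\quad(i>0),\qquad
\eta(\beta,0)=q_\beta+\sum_{i>0}\xi_{\beta,i}.
\]
This gives $|\eta(e)|\le m\varepsilon_m$ on $I_m$, hence (S1), and it gives the identity in (S2). The contribution of level $m$ to $S(c)$ is
\begin{equation}\label{eq:Sm}
S_m(c)=\sum_{\beta\text{ of level }m}\Bigl(c(\beta,0)\,q_\beta+\sum_{i>0}\bigl(c(\beta,i)+c(\beta,0)\bigr)\xi_{\beta,i}\Bigr).
\end{equation}

\smallskip
\noindent\emph{The linear case.}
By the theorem of Ovsepian and Pe\l czy\'nski \cite{OP}, $G$ has a biorthogonal system $(v_e,v_e^*)_{e\in I}$ such that the $v_e$ are unit vectors with dense span and $\|v_e^*\|\le\kappa$ for some $\kappa\ge1$. It follows that, for each $w\in G$, the numbers $v_e^*(w)$ tend to $0$ as $e$ leaves the finite subsets of $I$.

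Put $\varepsilon_m=2^{-m}/m$ and $\xi_{\beta,i}=\varepsilon_mv_{\beta,i}$. Let $(q_{m,l})_l$ be a dense sequence in $B(\varepsilon_m^2/(2\kappa))$. For $c\in\mathcal S$ let
\[
\rho(c)=\max\{\varepsilon_m|c(e)|:m\ge2,\ e\in I_m\}.
\]
The terms $c(\beta,0)q_\beta$, over all levels, have total norm at most
\[
\sum_{m\ge2}m\cdot\frac{\rho(c)}{\varepsilon_m}\cdot\frac{\varepsilon_m^2}{2\kappa}=\frac{\rho(c)}{4\kappa}.
\]
Suppose $c\ne0$ and the maximum $\rho(c)$ is attained in a block $\beta$ of level $m$. Consider the numbers $-c(\beta,0),c(\beta,1),\dots,c(\beta,k(m)-1)$. One of them is zero, by sparseness, and one has absolute value $\rho(c)/\varepsilon_m$. So there is $i>0$ with $\varepsilon_m|c(\beta,i)+c(\beta,0)|\ge\rho(c)/2$. By \eqref{eq:Sm},
\begin{equation}\label{eq:detect}
|v_e^*(S(c))|\ge\rho(c)/4\quad\text{for some letter $e$ of a block that meets the support of $c$.}
\end{equation}

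Now let $c^n\to c$ in $\mathcal S$ and $S(c^n)\to g$. Let $J_0\subseteq J_1\subseteq\cdots$ exhaust $I$, where each $J_n$ consists of all the letters of finitely many blocks. After passing to a subsequence of $(c^n)$, we may assume that $|S(c^n\one_{J_n})-S(c\one_{J_n})|\to0$. Then $S(c^n\one_{J_n})\to S(c)$. The arrays $u^n=c^n\one_{I\setminus J_n}$ are sparse, and $S(u^n)\to w:=g-S(c)$. By \eqref{eq:detect},
\[
\rho(u^n)/4\le\sup_{e\notin J_n}|v_e^*(w)|+\kappa\,|S(u^n)-w|\longrightarrow0.
\]
By dominated convergence,
\[
|S(u^n)|\le\sum_m m2^{-m}\min\{m,\rho(u^n)/\varepsilon_m\}\longrightarrow0.
\]
Thus $w=0$, and (S3) holds with $C=\{0\}$.

\smallskip
\noindent\emph{The group case.}
Consider the integers $n$ for which $nB(\varepsilon)=\{ng:|g|<\varepsilon\}$ is totally bounded for some $\varepsilon>0$. They form a subgroup $d\Z$ of $\Z$, with $d\ge0$. Congruence modulo $0$ means equality. Fix $r_0\in(0,1]$ such that $C=\overline{dB(r_0)}$ is compact. Note that $C=-C$.

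\smallskip
\noindent\emph{Claim.} For every $\varepsilon>0$ and every finite $N\subseteq\Z\setminus d\Z$ there is $\sigma>0$ with the following property. For every compact $D\subseteq G$ there is $\xi\in B(\varepsilon)$ such that $\dist(n\xi,D)>\sigma$ for all $n\in N$.

\smallskip
If $N=\{n\}$, take $\sigma$ such that finitely many balls of radius $2\sigma$ cannot cover $nB(\varepsilon)$. To pass from $N$ to $N\cup\{n'\}$, let $\sigma'$ work for $(\varepsilon/2,N)$. Choose $0<\varepsilon'\le\varepsilon/2$ with $|n|\varepsilon'\le\sigma'/2$ for all $n\in N$, and let $\sigma''$ work for $(\varepsilon',\{n'\})$. Given $D$, first choose $\xi'\in B(\varepsilon/2)$ for $N$ and $D$. Then choose $\xi''\in B(\varepsilon')$ with $\dist(n'\xi'',D-n'\xi')>\sigma''$. The sum $\xi'+\xi''$ works with $\sigma=\min\{\sigma'/2,\sigma''\}$. This proves the claim.

\smallskip
Choose $\varepsilon_m$ and $\sigma_m$ recursively so that
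\begin{equation}\label{eq:eps}
m^3\varepsilon_m\le2^{-m-1}\min\bigl(\{r_0\}\cup\{\sigma_{m'}:m'<m\}\bigr),
\end{equation}
and so that $\sigma_m$ satisfies the claim for $\varepsilon_m$ and $N_m=\{n:|n|\le2m\}\setminus d\Z$. Let $(q_{m,l})_l$ be a dense sequence in $B(\varepsilon_m)$, and let $(p_j)$ be dense in $G$. For sparse $c$, the absolute values of the coefficients in \eqref{eq:Sm} sum to at most $m^3$. Hence $|S_m(c)|\le m^3\varepsilon_m$.

Fix $m$ and list its blocks as $\beta_0,\beta_1,\dots$. We choose the elements $\xi_{\beta_j,i}$ in the lexicographic order of $(j,i)$. At step $(j,i)$, let $W$ be the finite set of integer combinations, with coefficients in $[-2m,2m]$, of $q_{\beta_0},\dots,q_{\beta_j}$ and the elements $\xi$ already chosen at this level. Choose $\xi_{\beta_j,i}$ by applying the claim to $D=\{p_0,\dots,p_j\}+W+C$.

Suppose that $c$ is sparse and that $j$ is the largest index such that $c\not\equiv0\pmod d$ on the letters of $\beta_j$. We show that
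\begin{equation}\label{eq:far}
\dist\bigl(S_m(c),\{p_0,\dots,p_j\}\bigr)>\sigma_m.
\end{equation}
Since $c$ vanishes at some letter of $\beta_j$, the coefficients $c(\beta_j,i)+c(\beta_j,0)$, $i>0$, cannot all lie in $d\Z$. Let $i$ be the last index whose coefficient $n$ is not in $d\Z$; then $n\in N_m$. In \eqref{eq:Sm}, all later $\xi$'s and all $q_{\beta_{j'}}$ with $j'>j$ have coefficients in $d\Z$. Their total contribution is $dy$ for some $y$ with $|y|\le m^3\varepsilon_m<r_0$, so it lies in $C$. Thus $S_m(c)\in n\xi_{\beta_j,i}+W+C$. As $W$ and $C$ are symmetric, \eqref{eq:far} follows.

Now let $c^n\to c$ in $\mathcal S$ and $S(c^n)\to g$. If $c^n\equiv c\pmod d$ at all levels below $m$, then
\begin{equation}\label{eq:inC}
\sum_{m'<m}\bigl(S_{m'}(c^n)-S_{m'}(c)\bigr)\in C,
\end{equation}
because by \eqref{eq:eps} this sum is $dy$ for some $y$ with $|y|\le r_0/2$.

We prove by induction on $m$ that $c^n\equiv c\pmod d$ on $I_m$ for all large $n$. Assume this for the lower levels. By \eqref{eq:eps}, the levels above $m$ contribute at most $\sigma_m/8$ in norm to $S(c^n)$. So by \eqref{eq:inC}, for large $n$ the element $S_m(c^n)$ is within $\sigma_m/2$ of the compact set $g-\sum_{m'<m}S_{m'}(c)-C$. For some $j_0$, every point of this compact set is within $\sigma_m/2$ of $\{p_0,\dots,p_{j_0}\}$. By \eqref{eq:far}, for large $n$ we have $c^n\equiv0\pmod d$ on every block $\beta_j$ with $j\ge j_0$. The same is then true of the limit $c$. On the finitely many remaining letters of level $m$, we have $c^n=c$ for large $n$. This completes the induction.

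So for each $m$, \eqref{eq:inC} holds for all large $n$. It follows that
\[
\dist(g-S(c),C)\le2\sum_{m'\ge m}(m')^3\varepsilon_{m'}
\]
for every $m$, and hence $g-S(c)\in C$.
\end{proof}

Fix $\eta$, $q_{m,l}$, $C$ and $S$ as in Lemma~\ref{lem:split}.

\begin{lemma}\label{lem:L}
There is a dense $K_\sigma$ Polishable submodule $L$ of $G$ that contains $C\cup\eta(I)$.
\end{lemma}

\begin{proof}
We first show that every nonempty compact set $C'$ lies in a $K_\sigma$ Polishable submodule. Let $\Delta_n\subseteq C'$ be a finite $4^{-n}$-net. Put $\Phi_0=\Delta_0$, and for $n\geq 1$ put
\[
\Phi_n=\{y\in \Delta_n-\Delta_{n-1}:|y|\le5\cdot4^{-n}\}.
\]
Each point of $C'$ is a telescoping sum $\sum_ny_n$ with $y_n\in\Phi_n$. Let $Z_0$ be the Polish group of all families $\mu=(\mu_{n,y})_{n\in\N,\,y\in\Phi_n}$ in $R$ with finite norm $\sum2^{-n}|\mu_{n,y}|$. The map $\mu\mapsto\sum\mu_{n,y}y$ is continuous and $R$-linear, and its image contains $C'$. Each closed ball of $Z_0$ is compact in the product topology, and the series converges uniformly on it. So the image is $K_\sigma$.

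Let $Q\supseteq\eta(I)$ be a countable dense subset of $G$. In the group case, take $C'=C$ and add to the resulting subgroup the countable group generated by $Q$. In the linear case, let $C'$ consist of $0$ and a null sequence containing a positive multiple of each element of $Q$.
\end{proof}

Fix such an $L$. The next lemma is the only place where (S3) is used.

\begin{lemma}\label{lem:meager}
Let $\mathcal C\subseteq\mathcal S$ be compact. Suppose that, for some $k$, all members of $\mathcal C$ vanish at all levels in $M_k$. Then for every compact $D\subseteq G$, the set $S(\mathcal C)+D+L$ is meager and $F_\sigma$.
\end{lemma}

\begin{proof}
By compactness and (S3), $\overline{S(\mathcal C)}\subseteq S(\mathcal C)+C$. Hence
\[
S(\mathcal C)+D+L=\overline{S(\mathcal C)}+D+L.
\]
This is a countable union of sets $\overline{S(\mathcal C)}+D'$ with $D'$ compact, and these sets are closed. It remains to show that they have empty interior.

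Suppose $g+B(\varepsilon)\subseteq\overline{S(\mathcal C)}+D'$. Fix $m\in M_k$ with $2^{-m}<\varepsilon$. Let $q$ be any point in the closure of $\{q_{m,l}:l\in\N\}$. Choose blocks $\beta_n=(m,h_n,l_n)$ with distinct tags $h_n$ and with $q_{m,l_n}\to q$. Since $g-\eta(\beta_n,0)\in g+B(\varepsilon)$, there are $c^n\in\mathcal C$ and $y_n\in D'$ such that
\[
S(c^n)+y_n+\eta(\beta_n,0)\longrightarrow g.
\]
Pass to a subsequence along which $c^n\to c$ and $y_n\to y$. The two sequences of arrays
\[
c^n+\one_{\{(\beta_n,0)\}}\qquad\text{and}\qquad c^n+\one_{\{(\beta_n,i)\,:\,0<i<k\}}
\]
are sparse, and both converge to $c$. By (S2), their images under $S$ converge to $g-y$ and $g-y-q$ respectively. Applying (S3) to both gives $q\in C-C$. Thus $C-C$ is a compact neighborhood of $0$, which is impossible.
\end{proof}

\section{Borel targets}\label{sec:borel}

This section uses only the levels in $M_2$. Their blocks have two letters, which we call \emph{twins} of each other. Fix a blank symbol $\square\in\HF$ that is neither a letter nor a natural number. Let
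\[
P=\prod_{m\in M_2}(I_m\cup\{\square\}),
\]
with discrete factors. For $x\in P$, let $x|m$ be its restriction to the levels below $m$, and put $P|m=\{x|m:x\in P\}$. Note that $P|m\subseteq\HF$. For finite or infinite sequences $s,s'$ with the same domain, let $\tw(s,s')$ be the set of levels $m$ at which $s(m)$ and $s'(m)$ are twins.

Let $T\in\Tr$ and $x\in P$. A letter $x(m)=((m,h,l),i)$ of $x$ is \emph{accepted} if $h=(s_0,s_1)$ for some $s_0,s_1\in P|m$ such that
\[
s_i=x|m\qquad\text{and}\qquad\tw(s_0,s_1)\cup\{m\}\text{ is a $T$-chain}.
\]
Thus an accepted letter records its own past and also the past of any sequence in which its twin is accepted. Let $A_T(x)$ be the set of accepted letters of $x$. The map $(T,x)\mapsto A_T(x)\in2^I$ is continuous. Let $\mathcal A_T$ be the closure of $\{A_T(x):x\in P\}$ in $2^I$. Each member of $\mathcal A_T$ has at most one letter of each level.

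\begin{lemma}\label{lem:wf}
\begin{enumerate}
\item Every infinite member of $\mathcal A_T$ has the form $A_T(x)$.
\item If $T$ is well-founded, then any finite union of members of $\mathcal A_T$ contains only finitely many blocks.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $A_T(x^n)\to A$, with $A$ infinite. A letter of $A$ of level $m$ lies in $A_T(x^n)$ for all large $n$, and so determines $x^n|m$ for those $n$. The levels of $A$ are unbounded, so $x^n$ converges to some $x\in P$. By continuity, $A=A_T(x)$.

(2) A block contained in the union has its two letters in two different members. So it suffices to consider the union of two infinite members, say $A_T(x)\cup A_T(y)$. If this union contains a block $(m,(s_0,s_1),l)$, then $\{s_0,s_1\}=\{x|m,y|m\}$. Therefore $\tw(x,y)\cap[0,m]$ is a $T$-chain containing $m$. If this happened for infinitely many $m$, then $\tw(x,y)$ would be an infinite $T$-chain.
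\end{proof}

We state the next lemma multiplicatively, since it is used again in Section~\ref{sec:tree}.

\begin{lemma}\label{lem:if}
Let $G$ be any Polish group with a compatible complete two-sided invariant metric. Let $b$ assign to each letter $e$ of level $m\in M_2$ an element $b(e)\in G$ within $2^{-m}$ of the identity. Suppose that for all $m\in M_2$ and $h\in\HF$ the set
\[
\{b(\beta,0)\,b(\beta,1)^{-1}:\beta=(m,h,l),\ l\in\N\}
\]
is somewhere dense. Define
\[
a_T(x)=\prod_{e\in A_T(x)}b(e),
\]
with levels increasing from left to right. Then $(T,x)\mapsto a_T(x)$ is continuous and satisfies $(\ast)$ for the class of Borel sets.
\end{lemma}

\begin{proof}
The partial products over the levels below $m$ are continuous in $(T,x)$ and converge uniformly. This gives continuity. For a finite initial segment $s$, let $a_T(s)$ be the value of $a_T$ at $s$ followed by blanks.

Suppose that $T$ is ill-founded, that $K$ is a meager subgroup, and that $a_T^{-1}(K)$ is comeager. Fix an infinite $T$-chain $M\subseteq M_2$. Fix dense open sets $U_n\subseteq P$ and $O_n\subseteq G$ with
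\[
\bigcap_nU_n\subseteq a_T^{-1}(K),\qquad K\cap\bigcap_nO_n=\emptyset.
\]
We build $x,y\in P$ from initial segments $s,s'$ of equal length, starting with the empty ones and keeping $\tw(s,s')\subseteq M$. Stage $n$ has three steps.

First, extend $s$ so that its cylinder lies in $U_n$, and pad $s'$ with blanks. Then do the same with the roles exchanged. This creates no twins.

Second, pad both sequences with blanks until the next level is some $m\in M$. For a block $\beta=(m,(s,s'),l)$, append $(\beta,0)$ to $s$ and $(\beta,1)$ to $s'$. Both letters are accepted, since $\tw(s,s')\cup\{m\}\subseteq M$. The element $a_T(s)a_T(s')^{-1}$ is thereby replaced by
\[
a_T(s)\,b(\beta,0)\,b(\beta,1)^{-1}\,a_T(s')^{-1}.
\]
As $l$ varies, this ranges over a somewhere dense set. Choose $l$ so that it lies in $O_n$.

Third, pad both sequences with so many blanks that $a_T(x)a_T(y)^{-1}\in O_n$ for all their extensions $x,y$.

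The resulting $x$ and $y$ lie in every $U_n$, so $a_T(x),a_T(y)\in K$. But $a_T(x)a_T(y)^{-1}$ lies in every $O_n$, so it is not in $K$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Work in either case of Section~\ref{sec:split}. By (S1) and (S2), Lemma~\ref{lem:if} applies with $b=\eta$, and then $a_T(x)=S(\one_{A_T(x)})$. Let $T$ be the well-founded tree given for $F$ by Proposition~\ref{prop:bound}. Let $H$ be the submodule generated by $L\cup a_T(P)$. It is dense, so $E_H$ is generically $F$-ergodic. We must show that $H$ is meager and $F_\sigma$.

For $n\ge2$, let $\mathcal C_n$ be the set of those \emph{sparse} arrays that have the form
\begin{equation}\label{eq:Cn}
\one_{I_{\ge n}}\cdot\sum_{j=1}^nr_j\one_{A_j},\qquad A_j\in\mathcal A_T,\quad r_j\in R,\quad\sum_j|r_j|\le n.
\end{equation}
This set is compact, and its members vanish at the levels in $M_3$. We claim that
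\[
H=\bigcup_n\bigl(S(\mathcal C_n)+L\bigr).
\]
By Lemma~\ref{lem:wf}(1) and $\eta(I)\subseteq L$, we have $S(\one_A)\in H$ for every $A\in\mathcal A_T$. Deleting the levels below $n$ changes $S(\one_A)$ by an element of $L$. So the right side is contained in $H$.

Conversely, modulo $L$, each element of $H$ is a finite sum $\sum_jr_jS(\one_{A_j})$ with $A_j\in\mathcal A_T$. By Lemma~\ref{lem:wf}(2), for large $n$ the set $I_{\ge n}\cap\bigcup_jA_j$ contains no block. If $n$ also exceeds the number of terms and $\sum_j|r_j|$, then the array \eqref{eq:Cn}, padded with zero terms, is sparse. This proves the claim. Lemma~\ref{lem:meager} finishes the proof.
\end{proof}

\section{Polishable subgroups}\label{sec:polish}

We now use the levels in $M_k$ for all $k\ge3$. Generators built from blocks with $k$ letters get weight $1/k$, so that completing a block costs at least $1$.

For $k\ge3$, let $\mathcal B_k$ be the family of finite sets of letters whose levels lie in $M_k$ and are pairwise distinct. Let $\mathcal B_k^T$ consist of those members whose set of levels is a $T$-chain. If $T$ is well-founded, then $\mathcal B_k^T$ is compact in $2^I$. Indeed, the levels of any set in its closure are distinct and form a $T$-chain, which must be finite.

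Enumerate the pairs $(k,A)$ with $k\ge3$ and $A\in\mathcal B_k$, without repetition, as $(k_j,A_j)_{j\in\N}$. For $r\in R$ put
\[
\psi_j(r)=\max\bigl\{|r|,\ \min\{1,2^j|r|\}\bigr\}.
\]
In the group case this is just $|r|$. Each $\psi_j$ is continuous, even and subadditive, and satisfies $\psi_j(tr)\le\max\{1,|t|\}\psi_j(r)$. So
\[
Z=\Bigl\{\lambda\in R^\N:\ \|\lambda\|:=\sum_j\psi_j(\lambda_j)/k_j<\infty\Bigr\}
\]
is an $R$-module. The invariant metric $\|\lambda-\mu\|$ is complete by Fatou's lemma, and the finitely supported sequences with entries in $R\cap\mathbb Q$ are dense. Thus $Z$ is an abelian Polish group.

By (S1) and $\min M_k\ge k$, we have $|S(\one_{A_j})|\le2^{1-k_j}\le1/k_j$. Therefore
\[
u_T(\lambda)=\sum_{j\,:\,A_j\in\mathcal B^T_{k_j}}\lambda_j\,S(\one_{A_j})
\]
defines an $R$-linear map $u_T\colon Z\to G$ with $|u_T(\lambda)|\le\|\lambda\|$. In particular, $u_T$ is continuous. The map $(T,\lambda)\mapsto u_T(\lambda)$ is Borel, being a pointwise limit of continuous maps.

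\begin{lemma}\label{lem:polwf}
If $T$ is well-founded, then $u_T(Z)+L$ is meager and $F_\sigma$.
\end{lemma}

\begin{proof}
The set
\[
Z'=\{\lambda:\|\lambda\|\le1\text{ and }|\lambda_j|\le2^{-j}\text{ for all }j\}
\]
is compact in the product topology, and the series for $u_T$ converges uniformly on it. So $D=u_T(Z')$ is a compact subset of $u_T(Z)$.

Put $\theta(0)=0$ and $\theta(r)=\max\{1,|r|\}$ for $r\ne0$. The function $\theta$ is lower semicontinuous. We have $\psi_j(r)\le\theta(r)$, with equality when $|r|\ge2^{-j}$. Let $\mathcal C$ be the set of arrays
\[
c=\sum_{k\ge3}\sum_{i=1}^{k-1}r_{k,i}\one_{A_{k,i}},
\qquad A_{k,i}\in\mathcal B_k^T,\quad r_{k,i}\in R,\quad\sum_{k,i}\theta(r_{k,i})/k\le1.
\]
The parameters range over a compact set, and each entry of $c$ depends continuously on finitely many of them. So $\mathcal C$ is compact.

At a level $m\in M_k$ with $k\geq3$, such an array has at most $k-1$ nonzero entries, each of absolute value at most $\sum_i|r_{k,i}|\le k\le m$. At the levels in $M_2$ it vanishes. Hence $\mathcal C\subseteq\mathcal S$, and $S(\mathcal C)+D+L$ is meager and $F_\sigma$ by Lemma~\ref{lem:meager}.

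For $c$ as above, let $\lambda_j$ be the sum of those $r_{k,i}$ for which $(k,A_{k,i})=(k_j,A_j)$. Subadditivity gives $\|\lambda\|\le1$, and absolute convergence gives $S(c)=u_T(\lambda)$. Therefore
\[
S(\mathcal C)+D\subseteq u_T(Z).
\]

Conversely, let $\|\lambda\|<1$. Write $\lambda=\lambda'+\lambda''$, where $\lambda''$ keeps the coordinates with $|\lambda_j|\ge2^{-j}$ and $\lambda'\in Z'$ keeps the others. A nonzero coordinate of $\lambda''$ contributes $\theta(\lambda_j)/k_j\ge1/k_j$ to $\|\lambda\|$. So for each $k$, at most $k-1$ of these coordinates have $k_j=k$. Hence $u_T(\lambda'')\in S(\mathcal C)$, and $u_T(\lambda)\in S(\mathcal C)+D$.

Countably many translates of the open unit ball cover $Z$. So $u_T(Z)+L$ is the union of countably many translates of $S(\mathcal C)+D+L$.
\end{proof}

\begin{lemma}\label{lem:polif}
If $T$ is ill-founded and $K$ is a meager $\Sg$ subgroup of $G$, then $u_T^{-1}(K)$ is not comeager in $Z$.
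\end{lemma}

\begin{proof}
Suppose it is comeager. A comeager subgroup of $Z$ equals $Z$, so $u_T(Z)\subseteq K$. The set $K$ is a countable union of $G_\delta$ sets. By the Baire category theorem in $Z$, one of them, say $K_0$, has preimage dense in some open ball $\{\lambda:\|\lambda-\lambda^0\|<2\delta\}$. Write $K_0=\bigcap_nW_n$ with $W_n$ open in $G$. Fix dense open sets $O_n\subseteq G$ with $K\cap\bigcap_nO_n=\emptyset$. Choose $k\ge3$ with $1/k<\delta$, and an infinite $T$-chain $M\subseteq M_k$.

For $w\in(\N\cup\{\square\})^M$ and $0\le i<k$, put
\[
A^i(w)=\bigl\{\bigl((m,\emptyset,w(m)),i\bigr):m\in M,\ w(m)\ne\square\bigr\},
\qquad g_i(w)=S(\one_{A^i(w)}).
\]
By (S1), each $g_i$ is continuous. Consider the Polish space
\[
\Omega=\{\mu\in Z:\|\mu-\lambda^0\|<\delta\}^k\times(\N\cup\{\square\})^M,
\]
with points $(\mu_0,\dots,\mu_{k-1},w)$, and its open subsets
\[
\Omega_{n,i}=\{u_T(\mu_i)+g_i(w)\in W_n\},\qquad
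\Omega'_n=\Bigl\{g_0(w)-\sum_{i>0}g_i(w)\in O_n\Bigr\}.
\]
We show that these sets are dense. It suffices to approximate points at which $w$ has only finitely many nonblank values.

At such a point $A^i(w)\in\mathcal B_k^T$. So $g_i(w)=u_T(\nu)$, where $\nu\in Z$ is a coordinate vector with $\|\nu\|=1/k$. Then $\|\mu_i+\nu-\lambda^0\|<2\delta$, and an arbitrarily small change of $\mu_i$ puts $u_T(\mu_i+\nu)$ in $K_0\subseteq W_n$. Thus $\Omega_{n,i}$ is dense.

For any sufficiently large $m\in M$, changing $w(m)$ from $\square$ to $l$ adds $q_{m,l}$ to $g_0(w)-\sum_{i>0}g_i(w)$. By (S2), some choice of $l$ puts the result in $O_n$. Thus $\Omega'_n$ is dense.

Take a point in all these sets. For each $i$ we have $g_i(w)\in K_0-u_T(Z)\subseteq K$. Yet $g_0(w)-\sum_{i>0}g_i(w)\notin K$. This contradicts the fact that $K$ is a subgroup.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
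By Lemma~\ref{lem:polif}, Proposition~\ref{prop:bound} applies with $\Gamma=\Sg$, parameter space $Z$, and $a_T=u_T$. Let $T$ be the resulting well-founded tree, and put $H=u_T(Z)+L$. This is a dense submodule, so $E_H$ is generically $F$-ergodic. It is meager and $F_\sigma$ by Lemma~\ref{lem:polwf}. It is Polishable, being the sum of two Polishable subgroups of an abelian group.
\end{proof}

\section{Sharpness}\label{sec:sharp}

For sequences $(a_n)$ and $(b_n)$ of subsets of $\N$, define
\[
(a_n)\mathrel{E_*}(b_n)\iff
\forall n\,\exists n'\ (b_{n'}\subseteq a_n)\ \text{ and }\ \forall n\,\exists n'\ (a_{n'}\subseteq b_n).
\]
This is a $\Pg$ equivalence relation on $(2^\N)^\N$.

\begin{proposition}\label{prop:upper}
If a Polish group $\Lambda$ acts continuously on a Polish space $X$ and every orbit is $F_\sigma$, then the orbit equivalence relation is Borel reducible to $E_*$.
\end{proposition}

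\begin{proof}
Let $(V_n)$ be a base of nonempty open sets of $\Lambda$, and let $(O_i)$ be a base of $X$. Put
\[
f(x)_n=\{i:V_nx\cap O_i\ne\emptyset\}.
\]
The map $f$ is Borel, and $f(y)_{n'}\subseteq f(x)_n$ holds exactly when $V_{n'}y\subseteq\overline{V_nx}$.

If $y=gx$, then for each $n$ there is $n'$ with $V_{n'}\subseteq V_ng^{-1}$, and then $V_{n'}y\subseteq V_nx$. By symmetry, $f(x)\mathrel{E_*}f(y)$.

Conversely, suppose $f(x)\mathrel{E_*}f(y)$. Since $\Lambda x$ is $F_\sigma$, the Baire category theorem in $\Lambda$ gives $n$ with $\overline{V_nx}\subseteq\Lambda x$. For some $n'$ we have $V_{n'}y\subseteq\overline{V_nx}$. Hence $y\in\Lambda x$.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:orbit} and~\ref{cor:lc}]
A generically $F$-ergodic relation with meager classes is not Borel reducible to $F$. So Corollary~\ref{cor:orbit} follows from Theorem~\ref{thm:main}(b) and Proposition~\ref{prop:upper}.

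In Corollary~\ref{cor:lc}, (1) implies (4) by Rosendal's theorem, because an $F_\sigma$ subset of a locally compact Polish space is $K_\sigma$. Since $\ell_\infty$ is $F_\sigma$, (4) implies (2) and (3). Each of (2) and (3) implies (1), by Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
In the linear case of Theorem~\ref{thm:main}(b), the Polish topology of $H$ cannot in general be locally convex. Suppose an $F_\sigma$ subspace $H$ of a separable Banach space $G$ has a finer locally convex Polish vector topology. By Baire category in $H$, some absolutely convex neighborhood $V$ of $0$ in $H$ has its $G$-closure $\overline V$ inside $H$. Then $H=\bigcup_nn\overline V$. By the Hahn--Banach theorem and separability, $\overline V=\{x:\sup_i|\phi_i(x)|\le1\}$ for some sequence $\phi_i\in G^*$. The map $x\mapsto(\phi_i(x))_i$ then reduces $E_H$ to $\ell_\infty$.
\end{remark}

\section{Treeable examples}\label{sec:tree}

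We prove Theorem~\ref{thm:tree} by running the construction of Section~\ref{sec:borel} in a noncommutative group. Let $\FF$ be the discrete free group on a countably infinite basis, and let $G=\prod_{n\ge2}\FF$. Let the distance between distinct points of $G$ be $2^{-n}$, where $n$ is the first coordinate at which they differ. This metric is complete and two-sided invariant.

\subsection*{The subgroup}
List the blocks with level in $M_2$ as $\beta_0,\beta_1,\dots$, in order of nondecreasing set-theoretic rank. This is possible because $\HF$ has only finitely many sets of each rank. If $\beta_j=(m,(s_0,s_1),l)$, then every letter occurring in $s_0$ or $s_1$ belongs to an earlier block.

For $m\in M_2$, let $(w_{m,l})_{l\in\N}$ list all functions from a finite interval $[m,n)$ of integers into $\FF$, where $n\geq m$. For $\beta_j=(m,h,l)$, write $w_j=w_{m,l}$, and let $[m,n_j)$ be its domain. Recursively choose two distinct basis elements $\zeta_{j,0},\zeta_{j,1}$ that were not chosen before and do not occur in any value of $w_0,\dots,w_j$. Define
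\[
b(\beta_j,1)(n)=\begin{cases}1,&n<m,\\ \zeta_{j,1},&n\ge m,\end{cases}
\qquad
b(\beta_j,0)(n)=\begin{cases}1,&n<m,\\ w_j(n)\,\zeta_{j,1},&m\le n<n_j,\\ \zeta_{j,0},&n\ge n_j.\end{cases}
\]
The element $b(\beta_j,0)b(\beta_j,1)^{-1}$ is trivial below $m$ and agrees with $w_j$ on $[m,n_j)$. So for fixed $m$ and $h$, these elements are dense in the open subgroup of sequences that are trivial below $m$. Thus Lemma~\ref{lem:if} applies.

Let $T$ be the well-founded tree given for $F$ by Proposition~\ref{prop:bound}. Put $\mathcal A=\{A_T(x):x\in P\}$. For $A\in\mathcal A$ write $b(A)=\prod_{e\in A}b(e)$, in increasing order of level. Let $H$ be the subgroup generated by $b(\mathcal A)=a_T(P)$.

Since $t_2=\emptyset\in T$, the letters of the blocks $(2,(\emptyset,\emptyset),l)$ are always accepted. So $H$ contains their images under $b$, and therefore $H$ is dense in $G$. Hence $E_H$ is generically $F$-ergodic.

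\subsection*{Freeness}
Let $A\in\mathcal A$, and suppose that $A\cap I_{\le n}$ is nonempty, with last letter $(\beta_j,i)$. This letter determines $A\cap I_{\le n}$, and the other letters of that set lie in earlier blocks. Define the \emph{leading generator} of $A$ at $n$ to be $\zeta_{j,0}$ if $i=0$ and $n\ge n_j$, and $\zeta_{j,1}$ otherwise. Then
\[
b(A)(n)=u\zeta,
\]
where $\zeta$ is the leading generator and $u$ involves no $\zeta_{j',i'}$ with $j'\ge j$.

Call $A_1,\dots,A_p\in\mathcal A$ \emph{separated at $n$} if their leading generators at $n$ are defined and distinct. We need two facts.

\smallskip
\noindent(i) \emph{Distinct nonempty $A_1,\dots,A_p\in\mathcal A$ are separated at all large $n$.}

For large $n$ the sets $A_r\cap I_{\le n}$ are nonempty and distinct, so their last letters are distinct. Letters in different blocks give different leading generators. By Lemma~\ref{lem:wf}(2), the union $\bigcup_rA_r$ contains only finitely many blocks $\beta_j$. The two letters of such a block give different leading generators once $n\ge n_j$. This proves (i).

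\smallskip
\noindent(ii) \emph{Let $v$ be a reduced group word in $p\ge1$ variables, all of which occur. Let $A_1,\dots,A_p$ be separated at $n$, and let $\beta_j$ be the latest block that meets one of the sets $A_r\cap I_{\le n}$. Then $\zeta_{j,0}$ or $\zeta_{j,1}$ occurs in the reduced form of $v(b(A_1),\dots,b(A_p))(n)$.}

Write $b(A_r)(n)=u_r\zeta_r$ as above. Renumber so that the block indices of the last letters are nondecreasing in $r$. Then $u_r$ involves none of $\zeta_r,\dots,\zeta_p$. Let $\varphi$ be the endomorphism of $\FF$ that sends each $\zeta_r$ to $u_r\zeta_r$ and fixes the other basis elements. Let $\FF_r$ be generated by all basis elements except $\zeta_{r+1},\dots,\zeta_p$. We have $\FF_r=\FF_{r-1}*\langle\zeta_r\rangle$ and $u_r\in\FF_{r-1}$. By induction, $\varphi$ restricts to an automorphism of each $\FF_r$. Since $v(\zeta_1,\dots,\zeta_p)\notin\FF_{p-1}$, its image under $\varphi$ is not in $\FF_{p-1}$ either. So $\zeta_p$ occurs in that image. This proves (ii).

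\smallskip
By (i) and (ii), $H$ is freely generated by the elements $b(A)$ with $A\in\mathcal A$ nonempty. So the graph that joins each $g\in G$ to all $g\,b(A)^{\pm1}$, $A\neq\emptyset$, is acyclic. Its components are the $E_H$-classes.

\subsection*{Complexity}
Say that $A^\nu\to A$ \emph{levelwise} if, for each $n$, we have $A^\nu\cap I_{\le n}=A\cap I_{\le n}$ for all large $\nu$. The family $\mathcal A$ is closed under levelwise limits. For infinite limits this is Lemma~\ref{lem:wf}(1). A finite limit has the form $A_T(x)\cap I_{\le n}$, and this set is obtained by replacing the entries of $x$ above level $n$ by blanks. Levelwise convergence implies $b(A^\nu)\to b(A)$.

For a word $v$ as in (ii) and $N\ge2$, let $X_{v,N}$ be the set of elements $v(b(A_1),\dots,b(A_p))$, where $A_1,\dots,A_p\in\mathcal A$ are separated at every $n\ge N$. By (i),
\[
H=\{1\}\cup\bigcup_{v,N}X_{v,N}.
\]

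We show that $X_{v,N}$ is closed. Take a convergent sequence in it, with witnesses $A^\nu_1,\dots,A^\nu_p$. For each $n\ge N$, the $n$th coordinates of the sequence take only finitely many values, and so involve only finitely many basis elements. By (ii), the sets $A_r^\nu\cap I_{\le n}$ take only finitely many values. A diagonal argument gives a subsequence along which each $A^\nu_r$ converges levelwise to some $A_r\in\mathcal A$. The limits are separated at every $n\ge N$. They witness that the limit of the given sequence lies in $X_{v,N}$.

Thus $H$ is $F_\sigma$. It is a proper subgroup, because it is free and $G$ contains a copy of $\Z^2$. Being dense, it is meager, and so all $E_H$-classes are meager.

Finally, $b(\mathcal A)$ is closed. Suppose $b(A^\nu)$ converges. For each $n$, apply (ii) with $p=1$ to those $A^\nu$ that meet $I_{\le n}$. It shows that the sets $A^\nu\cap I_{\le n}$ take only finitely many values, so a subsequence converges levelwise. Since $1=b(\emptyset)\in b(\mathcal A)$, the union of our graph with the diagonal is
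\[
\{(g,g'):g^{-1}g'\in b(\mathcal A)\cup b(\mathcal A)^{-1}\},
\]
which is closed. This proves Theorem~\ref{thm:tree}. \qed

\medskip
We do not know whether Theorem~\ref{thm:main} holds in every Polish group that is not locally compact, without assuming commutativity.

\begin{thebibliography}{9}

\bibitem{Hj}
G.~Hjorth, \emph{Classification and Orbit Equivalence Relations}, Mathematical Surveys and Monographs 75, American Mathematical Society, 2000.

\bibitem{Kec}
A.~S. Kechris, \emph{Classical Descriptive Set Theory}, Graduate Texts in Mathematics 156, Springer, 1995.

\bibitem{OP}
R.~I. Ovsepian and A.~Pe\l czy\'nski, \emph{On the existence of a fundamental total and bounded biorthogonal sequence in every separable Banach space, and related constructions of uniformly bounded orthonormal systems in $L^2$}, Studia Math. 54 (1975), 149--159.

\bibitem{Ros}
C.~Rosendal, \emph{Cofinal families of Borel equivalence relations and quasiorders}, J. Symbolic Logic 70 (2005), 1325--1340.

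\bibitem{W1}
R.~Wang, \emph{There is no universal $F_\sigma$ equivalence relation}, arXiv:2610.31052, 2026.

\bibitem{W2}
R.~Wang, \emph{No Borel upper bound for the $F_\sigma$ equivalence relations}, arXiv:2611.02531, 2026.

\end{thebibliography}

\end{document}
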